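# Spatial Multivariate Forests: How Many Trees Does a Gaussian Random Field Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treed Gaussian models make spatial regression feasible for large data sets, at the price of restricting dependence across every cell boundary. We determine this price and the number of trees needed to remove it. A multivariate field of Matérn type, of any smoothness, is observed at $n$ evenly spread locations in dimension $d$. We approximate it by a sum of $t$ independent treed models whose nodes carry at most $k$ variables. For $t<d$, the smallest Kullback–Leibler divergence, over all trees and all choices of latent variables, is $nk^{-t/(d-t)}$ up to logarithmic factors, until $k$ reaches about $n^{1-t/d}$. For $t=d$, a polylogarithmic $k$ gives error $\varepsilon$, also at irregular and misaligned locations. On the whole domain, $d+1$ trees with finite nodes yield a process equivalent to the target, whereas for $d\ge2$ every sum of $d$ such trees is singular to a Matérn field. Averaging over subexponentially many models does not overcome the first lower bound. Both lower bounds are topological.

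## 1 Introduction

Gaussian processes are the standard model for spatial dependence, and their cubic cost has prompted many approximations. Low-rank methods (Banerjee et al., 2008) lose fine-scale variation (Stein, 2014). Nearest-neighbor methods (Vecchia, 1988; Datta et al., 2016) retain it through a sparse directed acyclic graph (DAG). A third family uses a tree. It includes treed Gaussian processes (Gramacy and Lee, 2008), full-scale approximations (Sang and Huang, 2012), multi-resolution approximations (MRA; Katzfuss, 2017), and the spatial multivariate trees, or SpamTrees, of Peruzzi and Dunson (2020), which were designed for misaligned multivariate outcomes. On a tree, all latent variables can be integrated out or sampled by exact message passing.

The weakness of a tree is that all dependence across a cut must pass through one small node. Several remedies have been proposed. Peruzzi and Dunson (2020) use Kullback–Leibler (KL) comparisons to guide the placement of reference locations, and leave their optimal selection open. Katzfuss (2017) suggests Bayesian model averaging over shifted partitions. Ma and Ma (2026) learn the tree from the data and mention additive ensembles as an extension. It has remained unclear how accurate the best tree can be, and which remedies can close the gap.

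In this article we answer both questions for every number $t$ of added trees and every dimension $d$. The *width* of a tree is the largest number of variables in a node together with its conditioning set. Up to logarithmic factors, the width needed for small KL divergence at $n$ evenly spread locations is:

| | one tree | two trees | three trees |
|---|---|---|---|
| $d=2$ | $n^{1/2}$ | $1$ | $1$ |
| $d=3$ | $n^{2/3}$ | $n^{1/3}$ | $1$ |

We also find the optimal error at smaller widths. Below the threshold, no choice of partitions, reference locations or latent variables changes the exponent, and neither does averaging over polynomially many models. A second threshold appears when the trees must be fixed before the locations are known and serve the whole domain. For Matérn fields with $d\ge2$, exactly $d+1$ trees are then needed.

The closest accuracy guarantees concern graphs that are not trees. Schäfer, Sullivan and Owhadi (2021) and Schäfer, Katzfuss and Owhadi (2021) obtain sparse Cholesky factors with polylogarithmic overhead for Green's functions of elliptic boundary value problems. Zhu et al. (2024) give Wasserstein bounds for radial neighbors. Khan et al. (2022) bound from above the rank of kernel blocks between boxes that share a face of given dimension. Their exponents agree with ours, but they concern prescribed blocks. To our knowledge, no earlier lower bound covers all trees and all latent variables, or any sum of trees.

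Our construction combines wavelet-type expansions of Gaussian fields (Benassi et al., 1997; Bachmayr et al., 2018) with the shifted grids of Chan (1998). The lower bounds are the main new step. They convert Gromov's (2003) waist inequality, and a degree argument, into statements about Gaussian laws. Related topology appears in colorings of the cube (Karasev, 2013; Matdinov, 2013) and in treewidth bounds for grids (Berger et al., 2018). Chervonenkis and Kupavskii (2026) recently showed that $d$ trees are necessary and sufficient to approximate Euclidean *distances*. Their theorem is a metric counterpart of our first threshold, and we do not use it.

Section 2 states the results and builds the forests. Section 3 treats the lower bounds, Section 4 treats Bayesian regression, and Section 5 is a discussion. The Appendix contains the remaining proofs.

## 2 Spatial Multivariate Forests

Let $\mathcal D=[0,1]^d$. The *base process* $w=(w_1,\dots,w_q)$ is a real, zero-mean, stationary Gaussian process on $\mathbb R^d$. Its law on $\mathcal D$ is $P$, and its law on a finite set $X\subset\mathcal D$ is $P_X$. Put $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$ and $s_i=\nu_i+d/2$, where $\nu_i>0$. We write

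$$\operatorname{Cov}\{w_i(x),w_{i'}(y)\}=\int e^{\mathrm i(x-y)\cdot\omega}\,\langle\omega\rangle^{-s_i-s_{i'}}R_{ii'}(\omega)\,d\omega$$

and assume the following for some $\kappa\ge1$.

- **(A1)** $\kappa^{-1}I\preceq R(\omega)\preceq\kappa I$ for all $\omega\in\mathbb R^d$.
- **(A2)** $R$ extends holomorphically to $\{\omega+\mathrm i\omega':|\omega'|<\langle\omega\rangle/\kappa\}$, with operator norm at most $\kappa$.

Every Matérn field satisfies both conditions. So does every multivariate Matérn field (Gneiting et al., 2010) whose coherence matrix stays uniformly nonsingular. So does the cross-covariance used by Peruzzi and Dunson (2020), whenever its shared part is valid and its outcome-specific variances are positive.

Unless stated otherwise, positive constants $c,C$ depend only on $d$, $\kappa$ and bounds for the $\nu_i$. Fix an integer $p\ge\max_i s_i$. A *test vector* $a$ is a finitely supported map from $\mathcal D$ to $\mathbb R^q$, acting by $a(g)=\sum_x a(x)^\top g(x)$. By (A1) and Sobolev duality,

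$$\operatorname{Var}a(w)\asymp\sup\Big\{a(g)^2:\ \sum_i\|g_i\|^2_{H^{s_i}(\mathbb R^d)}\le1\Big\}.\tag{1}$$

### 2.1 Trees, forests and width

A zero-mean Gaussian vector is *treed with width $k$* if it arises as follows. Each node $v$ of a finite rooted tree carries a Gaussian state $z_v$ of dimension at most $k$, with

$$z_v=H_vz_{\mathrm{pa}(v)}+e_v$$

and independent, possibly degenerate, $e_v$. Each coordinate of the vector is a linear function of the state of one node. A *$(t,k)$-forest* is a sum of $t$ independent treed vectors of width $k$.

The tree may have any shape and need not respect the geometry of $\mathcal D$. The states need not be values of the field. A SpamTree of any depth is treed: let $z_v$ contain the variables at $v$ and at its parents in the DAG. MRAs, full-scale approximations, low-rank models and independent blocks are treed. By the junction tree construction, so is every Gaussian graphical model of treewidth less than $k$, with any number of latent variables. Taking subvectors or adding a nugget does not increase the width.

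On the whole domain, a *treed process* is a series $\sum_\lambda\xi_\lambda g_\lambda$ with independent standard normal $\xi_\lambda$, convergent in mean square at each point. Its functions are attached to the cells of nested finite partitions of $\mathcal D$ whose diameters tend to zero. Each cell carries finitely many functions, and these vanish outside it.

### 2.2 The number of trees

Let $X$ have $n\ge2$ locations, and let $\delta$ be the smallest sup-norm distance between two of them. We call $X$ *quasi-uniform* if, for some integer $L$, each cube $(m+[0,1)^d)/L\subset\mathcal D$ contains a location and $\delta\ge c_0/L$. Then $n\asymp L^d$. Define

$$\mathcal E_t(k)=\inf\{KL(P_X\|Q):\ Q\text{ is the law of a }(t,k)\text{-forest}\}.$$

**Theorem 2.1.** *Let $X$ be quasi-uniform and $0<\varepsilon\le1$. The constants here may also depend on $q$ and $c_0$.*

*(a) If $t\ge d$ and $k\ge C\log^{2d+2}(n/\varepsilon)$, then $\mathcal E_t(k)\le\varepsilon$.*

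*(b) If $t<d$ and $k\ge Cn^{1-t/d}\log^{2d+2}(n/\varepsilon)$, then $\mathcal E_t(k)\le\varepsilon$.*

*(c) If $t<d$ and $1\le k\le cn^{1-t/d}/\log n$, then*

$$c\,n\,(k\log 2k)^{-t/(d-t)}\ \le\ \mathcal E_t(k)\ \le\ C\,n\,k^{-t/(d-t)}(\log n)^C.$$

**Theorem 2.2.** *(a) For every $0<\varepsilon\le1$ there is a sum of $d+1$ independent treed processes whose law $\tilde P$ on $\mathcal D$ satisfies $KL(P\|\tilde P)+KL(\tilde P\|P)\le\varepsilon$. A cell at level $r\ge-1$ carries at most $Cq\{r+2+\log(q/\varepsilon)\}^{2d+1}$ functions.*

*(b) Suppose $d\ge2$ and some margin of $w$ is a Matérn field. Then the law of every sum of at most $d$ independent treed processes is singular to $P$.*

The restriction $d\ge2$ is needed. On the line, the exponential covariance is Markov, and one tree represents it exactly.

### 2.3 A standalone process

Index basis functions by $\lambda=(\ell,m,b)$, with scale $\ell\ge0$, position $m\in\mathbb Z^d$ and label $b\in\{1,\dots,q\}$. For a large constant $A$, put

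$$J_\ell=A^2\{\ell+\log(2q/\varepsilon)\}^2,\qquad \gamma_\ell=2^{-\ell}J_\ell,\qquad B_\lambda=2^{-\ell}m+[-\gamma_\ell,\gamma_\ell]^d.$$

**Proposition 2.3.** *There are functions $\tilde g_\lambda:\mathbb R^d\to\mathbb R^q$, supported in $B_\lambda$, such that the law $\tilde P$ of $\tilde w=\sum_\lambda\xi_\lambda\tilde g_\lambda$ on $\mathcal D$ satisfies*

$$KL(P\|\tilde P)+KL(\tilde P\|P)\le\varepsilon.$$

*On every finite $X$, the covariance matrices $\Sigma$ of $w$ and $\tilde\Sigma$ of $\tilde w$ satisfy $\tilde\Sigma\succeq\Sigma/2$ and $\operatorname{tr}\tilde\Sigma\le\operatorname{tr}\Sigma$.*

The proof is in Appendix B. The process $\tilde w$ does not depend on any locations. We next distribute its terms among trees, ignoring boxes $B_\lambda$ that miss $\mathcal D$.

### 2.4 Positioning basis functions in the trees

Put $D=2d+1$ and fix $t\le d+1$. Tree $j\in\{1,\dots,t\}$ has the root $\mathcal D$ at level $-1$. Its cells at level $r\ge0$ are the nonempty sets

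$$\mathcal D\cap\{(j/D)\mathbf 1+2^{-r}(m+[0,1)^d)\},\qquad m\in\mathbb Z^d.$$

We say that $\lambda$ *fits at level $r$* if $B_\lambda\cap\mathcal D$ lies in a single level-$r$ cell of one of the trees. Every $\lambda$ fits at level $-1$.

**Lemma 2.4.** *Let $r\ge0$.*

*(a) If $t=d+1$ and $2\gamma_\ell<2^{-r}/D$, every index of scale $\ell$ fits at level $r$.*

*(b) If $t\le d$, a cube of side at most $2^{1-r}$ meets at most $CqJ_\ell^d\max(1,2^{-r}/\gamma_\ell)^{d-t}$ boxes of scale $\ell$ whose indices do not fit at level $r$.*

*Proof.* Along each axis, tree $j$ cuts at the points $j/D+2^{-r}\mathbb Z$. Since $D$ is odd, cut points of different trees are at least $2^{-r}/D$ apart. If $\lambda$ does not fit, then for every $j$ some coordinate projection of $B_\lambda$ contains a cut point of tree $j$. When $2\gamma_\ell<2^{-r}/D$, one projection cannot serve two trees, so $t$ distinct coordinates are involved. This proves (a).

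For (b), suppose first that $2\gamma_\ell<2^{-r}/D$. In each of those $t$ coordinates, the center of $B_\lambda$ is within $\gamma_\ell$ of one of boundedly many cut points. This leaves $CJ_\ell$ choices for that coordinate of $m$. Each other coordinate has at most $CJ_\ell2^{-r}/\gamma_\ell$ choices. If instead $2\gamma_\ell\ge2^{-r}/D$, the cube meets only $CqJ_\ell^d$ boxes of scale $\ell$ in total. ∎

*Proof of Theorem 2.2(a).* Take $t=d+1$. Assign each index of scale $\ell$ to a cell containing $B_\lambda\cap\mathcal D$, at the largest level $r\ge0$ with $2\gamma_\ell<2^{-r}/D$. Use a root if there is no such level. Lemma 2.4(a) makes this possible. A scale assigned to level $r$ has $\gamma_\ell\ge2^{-r}/(4D)$. Hence $\ell\le C\{r+2+\log(q/\varepsilon)\}$, and the scale contributes at most $CqJ_\ell^d$ functions to each cell. Sum over these scales and apply Proposition 2.3. ∎

For given locations one tree can be saved, and no regularity of the locations is required.

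**Proposition 2.5.** *Let $X\subset\mathcal D$ be any finite set with separation $\delta$, and put $\Lambda=\log\{2q/(\varepsilon\delta)\}$. For $1\le t\le d$ and $K\ge4$ there is a forest of $t$ trees, of width at most $CqK^{d-t}\Lambda^{2d+2}$, whose law $Q$ satisfies*

$$KL(P_X\|Q)\le\varepsilon+Cq\,\delta^{-d}K^{-t}\Lambda^{2d+2}.$$

*If $K\ge4/\delta$, then $Q=\tilde P_X$. In particular, $\tilde P_X$ is the law of a forest of $d$ trees of width $Cq\Lambda^{2d+2}$.*

*Proof.* Stop the trees at level $M=\lceil\log_2(1/\delta)\rceil$. In each tree, attach a leaf for each location to its level-$M$ cell. Terms whose box contains exactly one location add up to an independent $q$-vector at that location. Place this vector at the corresponding leaf of tree 1.

A box containing two or more locations has $2\gamma_\ell\ge\delta$. For these boxes $\ell\le C\Lambda$ and $J_\ell\le C\Lambda^2$. Let $r(\ell)$ be the smallest integer $r\ge-1$ with $2^{-r}\le K\gamma_\ell$. If $r(\ell)\ge0$, then

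$$2^{-r(\ell)}>K\gamma_\ell/2\ge2\gamma_\ell\ge\delta,\tag{2}$$

so $r(\ell)\le M$ in all cases.

If $\lambda$ fits at level $r(\ell)$, assign it to a containing cell at the largest level $r\in[r(\ell),M]$ at which it fits. Either $\lambda$ does not fit at level $r+1$, or $r=M$ and the cell has side at most $2\gamma_\ell$. By Lemma 2.4(b) in the first case and direct counting in the second, a cell receives at most $CqJ_\ell^dK^{d-t}$ such indices of scale $\ell$.

If $\lambda$ does not fit at level $r(\ell)$, we *split* it. By (2), its box meets at most $2^d$ level-$r(\ell)$ cells $G$ of tree 1. Replace $\xi_\lambda\tilde g_\lambda$ by

$$2^{d/2}\sum_G\xi_{\lambda,G}\,1_G\,\tilde g_\lambda,$$

with independent coefficients, and assign each piece to its cell. By Lemma 2.4(b), a cell again receives at most $CqJ_\ell^dK^{d-t}$ pieces of scale $\ell$. By (2), that level has at most $C(K\delta)^{-d}$ cells. Thus the total number of split indices is at most $Cq\delta^{-d}K^{-t}\Lambda^{2d+1}$. If $K\ge4/\delta$, then $r(\ell)=-1$ and nothing is split.

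Let the state of a node consist of the coefficients assigned to it and to its ancestors. There are at most $C\Lambda$ scales and $C\Lambda$ levels, which gives the stated width.

Let $\hat\Sigma$ be the covariance of this forest. By Cauchy–Schwarz, $\hat\Sigma\succeq\tilde\Sigma$, and therefore

$$KL(P_X\|Q)\le KL(P_X\|\tilde P_X)+\tfrac12\log\det(\tilde\Sigma^{-1}\hat\Sigma).$$

Each split index adds at most $2^d$ to the rank of $\hat\Sigma-\tilde\Sigma$. Also $\operatorname{tr}\hat\Sigma\le2^d\operatorname{tr}\Sigma\le Cq\delta^{-d}$. Finally, (1) and Lemma A.1(a) give $\tilde\Sigma\succeq\Sigma/2\succeq c\delta^{2\max_i\nu_i}I$. Each eigenvalue of $\tilde\Sigma^{-1}\hat\Sigma$ is thus at most $e^{C\Lambda}$, and the bound follows. ∎

*Proof of the upper bounds in Theorem 2.1.* Here $\delta^{-d}\asymp n$. For (a) and (b), take $K=4/\delta$, using only $d$ of the trees if $t>d$. For (c), take $\varepsilon=1$ and $K^{d-t}=k/(Cq\Lambda^{2d+2})$. If this gives $K<4$, then $k$ is polylogarithmic. In that case $Q=N(0,I)$ suffices, since it has width 1 and $KL(P_X\|Q)\le Cn\log n$. ∎

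## 3 Limits of Small Forests

For two laws, let $\mathcal A(P,Q)=\int\sqrt{dP\,dQ}$ be their Hellinger affinity. Both KL divergences are at least $-2\log\mathcal A$, and the total variation distance is at least $1-\mathcal A$. The affinity can only increase when both laws are marginalized, so it suffices to study one margin. Write $\nu=\nu_1$.

**Theorem 3.1.** *Assume (A1) and $1\le t<d$. There are constants $\rho_0$ and $c$ with the following property. Let $X$ contain a location in each cube $(m+[0,1)^d)/L\subset\mathcal D$. Let $P_\tau$ be the law on $X$ of $w_1$ plus independent $N(0,\tau^2)$ errors, where $\tau\ge0$. Let $\rho\ge\rho_0$ be an even integer with $\tau^2\rho^{-d}\le(\rho/L)^{2\nu}$, and put $N=\lfloor L/\rho\rfloor$. If $k\log(k\rho)\le cN^{d-t}$, then the law $Q$ of every $(t,k)$-forest satisfies*

$$\mathcal A(P_\tau,Q)\le\exp\big[-cN^d\{k\log(k\rho)\}^{-t/(d-t)}\big].$$

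Taking $\tau=0$ and $\rho$ constant gives the lower bound in Theorem 2.1(c).

The idea is as follows. A component that is independent across a cut, and no rougher than the target, must be nearly zero beside the cut. Where all $t$ trees are cut, the whole forest therefore has too little variance. Topology forces many such places, and small nodes can repair only a few.

### 3.1 Cutting a tree

Keep one location from each cube and call the resulting set $X$. In each tree, attach one new leaf for every location, whose state is that tree's value there. We identify locations with these leaves.

**Lemma 3.2.** *Every set $Y\subset X$ has an ordering with the following property. For each division of $Y$ into an initial and a final segment, there is a set $S$ of at most $\log_2|Y|$ non-leaf nodes such that no component of the tree with $S$ removed meets both segments.*

*Proof.* Order $Y$ by depth-first search, visiting children in increasing order of the number of elements of $Y$ below them. Consider the path from the root to the last element of the initial segment. Let $S$ consist of the nodes at which this path does not continue to the last child. At each such node the number of elements of $Y$ below the path at least halves, so $|S|\le\log_2|Y|$. Every element of the final segment lies below a later child of a node in $S$. The subtree of that child is a component, and it contains no element of the initial segment. ∎

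Remove any set $S$ of non-leaf nodes, and color each remaining component red or blue. By the Markov property (Lauritzen, 1996), the red and blue values are independent given $(z_v)_{v\in S}$. Hence

$$\text{the covariance between red and blue values has rank at most }k|S|.\tag{3}$$

We use Gromov's Gaussian waist inequality (Gromov, 2003; Klartag, 2017, Theorem 1.1). Let $\mu_d$ be the standard Gaussian measure and $\mathbb B^d$ the Euclidean unit ball. For $t\le d$, every continuous map $\mathbb R^d\to\mathbb R^t$ has a fiber $Z$ such that

$$\mu_d(Z+u\mathbb B^d)\ge\mu_t(u\mathbb B^t)\quad\text{for all }u>0.$$

**Lemma 3.3.** *For an integer $K\ge2$, every continuous $F:[0,K-1]^d\to\mathbb R^t$ has a fiber that meets at least $cK^{d-t}$ closed unit lattice cubes.*

*Proof.* Let $\Phi$ be $K-1$ times the coordinatewise normal distribution function. This map is $K$-Lipschitz and sends $\mu_d$ to the uniform law on $[0,K-1]^d$. Apply the waist inequality to $F\circ\Phi$ with $u=1/K$. The 1-neighborhood of some fiber of $F$ then has volume at least $c(K-1)^dK^{-t}$. The 1-neighborhood of a unit cube has volume at most $3^d$. ∎

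### 3.2 Fewer than $d$ trees

*Proof of Theorem 3.1.* Put $h=\rho/L$. For $u\in\{0,\dots,N-1\}^d$, the *window* $W_u$ consists of the $\rho^d$ locations in $h(u+[0,1)^d)$. The *patch* at $u$ is the union of the windows $W_{u+e}$ with $e\in\{0,1\}^d$.

Below we fix a constant integer $R_0\ge4$, and then an integer $K$ with $R_0\le K\le N$. Group the window indices into $n_B=\lfloor N/K\rfloor^d$ disjoint blocks, each a translate of $\{0,\dots,K-1\}^d$.

*Step 1: many patches are cut by every tree.* Fix a block. For each tree $j$, order the $(K\rho)^d$ locations of the block by Lemma 3.2. Let $F_j(u)$ be the midpoint of the two middle ranks in $W_u$. Extend $F=(F_1,\dots,F_t)$ multilinearly over the unit cubes of the block. By Lemma 3.3, some fiber $F^{-1}(\theta)$ meets at least $cK^{d-t}$ cubes $u+[0,1]^d$. Call these indices $u$ *selected*.

For selected $u$ and each $j$, the number $\theta_j$ is a convex combination of the values of $F_j$ at the vertices of the cube. So the patch at $u$ contains a window in which at least half the ranks are below $\theta_j$. It also contains a window in which at least half the ranks are above $\theta_j$.

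Take the separating nodes that Lemma 3.2 supplies for the threshold $\theta_j$. Let $S_j$ be their union over all blocks. Color the components of tree $j$ with $S_j$ removed by independent fair coins, independently over $j$.

The two half-windows just described occupy disjoint families of components. With probability at least $1/4$, at least half of the first is red and at least half of the second is blue. Call $u$ *good* if, for every $j$, its patch contains a window that is at least one quarter red and a window that is at least one quarter blue. A selected index is good with probability at least $4^{-t}$.

Fix colorings for which the number of good indices is at least its expectation. Keep the most common residue class modulo $R_0$. This gives an $R_0$-separated set $\mathcal U$ of good indices with

$$|\mathcal U|\ge c_1R_0^{-d}\,n_BK^{d-t}.\tag{4}$$

By (3), the red–blue covariance of each tree has rank at most

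$$r_0=n_Bkd\log_2(K\rho).\tag{5}$$

*Step 2: test vectors.* Let $\Sigma$ be the covariance of $P_\tau$, and let $\hat\Sigma=\sum_j\Sigma_j$ be that of the forest. Write $\Sigma[a]=a^\top\Sigma a$.

Let $a_u$ be the uniform probability vector on $W_u$. For $\alpha\in\mathbb R^{\mathcal U}$ put $a=\sum_u\alpha_ua_u$. By Lemma A.1(a) with $H=R_0h\le1$,

$$\Sigma[a]\ge c_2(R_0h)^{2\nu}|\alpha|^2.\tag{6}$$

For each $j$, split $a=a_j^{\rm r}+a_j^{\rm b}$ into its red and blue parts. By Lemma A.2, the red part of $a_u$ acts on polynomials of degree less than $p$ exactly as some vector supported on blue locations of the same patch. The entries of that vector are at most $C\rho^{-d}$ in absolute value. Summing these vectors with weights $\alpha_u$ gives a blue vector $b_j^{\rm b}$. Define a red vector $b_j^{\rm r}$ symmetrically, and put

$$v_j=a_j^{\rm r}-b_j^{\rm b},\qquad v_j'=a_j^{\rm b}-b_j^{\rm r}.$$

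All these vectors depend linearly on $\alpha$, and the patches are disjoint. Lemma A.1(b) bounds the variance that the field contributes to $v_j$ and $v_j'$. The errors contribute at most $C\tau^2\rho^{-d}|\alpha|^2\le Ch^{2\nu}|\alpha|^2$. Therefore

$$\Sigma[v_j]\le C_1h^{2\nu}|\alpha|^2,\qquad \Sigma[v_j']\le C_1h^{2\nu}|\alpha|^2.\tag{7}$$

Neither $c_2$ nor $C_1$ depends on $R_0$ or $K$. Fix $R_0$ so that $c_2R_0^{2\nu}>8tC_1$.

*Step 3: counting eigenvalues.* Let $m_+$ and $m_-$ be the numbers of eigenvalues of $\Sigma^{-1}\hat\Sigma$ above $2$ and below $1/2$. There is a subspace $V_+$ of codimension $m_+$ on which $\hat\Sigma[\cdot]\le2\Sigma[\cdot]$. There is a subspace $V_-$ of codimension $m_-$ on which $\hat\Sigma[\cdot]\ge\Sigma[\cdot]/2$. We claim that

$$2tr_0+2tm_++m_-\ge|\mathcal U|.\tag{8}$$

Otherwise some $\alpha\ne0$ satisfies all of the following linear conditions:

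- For each $j$, $a_j^{\rm r}$ is $\Sigma_j$-orthogonal to all blue vectors, and $a_j^{\rm b}$ to all red vectors.
- For each $j$, both $v_j$ and $v_j'$ lie in $V_+$.
- The vector $a$ lies in $V_-$.

For this $\alpha$, orthogonality and $0\preceq\Sigma_j\preceq\hat\Sigma$ give

$$\Sigma_j[a]=\Sigma_j[a_j^{\rm r}]+\Sigma_j[a_j^{\rm b}]\le\Sigma_j[v_j]+\Sigma_j[v_j']\le\hat\Sigma[v_j]+\hat\Sigma[v_j']\le4C_1h^{2\nu}|\alpha|^2.$$

Summing over $j$ and using (6),

$$\tfrac12c_2(R_0h)^{2\nu}|\alpha|^2\le\hat\Sigma[a]\le4tC_1h^{2\nu}|\alpha|^2.$$

This contradicts the choice of $R_0$ and proves (8).

*Step 4: conclusion.* Take $K=\lceil\{A'k\log(k\rho)\}^{1/(d-t)}\rceil$ with $A'$ a large constant. Then $K\ge R_0$, and (4) and (5) give $2tr_0\le|\mathcal U|/2$. The hypothesis on $k$ ensures $K\le N$. By (8),

$$m_++m_-\ge|\mathcal U|/(4t)\ge cN^dK^{-t}.$$

The affinity is the product of $\{2\sqrt\zeta/(1+\zeta)\}^{1/2}$ over the eigenvalues $\zeta$ of $\Sigma^{-1}\hat\Sigma$. It is therefore at most $(8/9)^{(m_++m_-)/4}$. ∎

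A nugget does not remove the obstruction. For fixed $\tau>0$ and $n=L^d$ we may take $N\asymp n^{1/(2\nu+d)}$. Bounded KL divergence between the laws of the noisy data then requires $k\ge cn^{(d-t)/(2\nu+d)}/\log n$.

Model averaging does not remove it either.

**Corollary 3.4.** *Let $e^{-E}$ be the bound in Theorem 3.1. If $\bar Q$ is a mixture of $T$ laws of $(t,k)$-forests, each with its own trees and parameters, then $\mathcal A(P_\tau,\bar Q)\le\sqrt T\,e^{-E}$. In particular, $KL(P_\tau\|\bar Q)\ge2E-\log T$.*

*Proof.* If $\bar Q=\sum_i\pi_iQ_i$, then $\mathcal A(P_\tau,\bar Q)\le\sum_i\sqrt{\pi_i}\,\mathcal A(P_\tau,Q_i)$ and $\sum_i\sqrt{\pi_i}\le\sqrt T$. ∎

In the plane, at fixed width and without noise, an accurate average of trees thus needs $e^{cn}$ components. A sum of two trees of polylogarithmic width is already accurate.

### 3.3 Exactly $d$ trees on the whole domain

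With $d$ trees, the cuts need only meet at isolated points. On a finite set, a polylogarithmic number of extra variables repairs each such point. On the whole domain the defect recurs at every scale, and a finite node cannot absorb it. Appendix C makes this precise and proves Theorem 2.2(b).

## 4 Bayesian Spatial Regressions Using Forests

### 4.1 Estimation and prediction

Let $X$ contain all observation and prediction locations. Let $\theta$ index the cross-covariance, and let $\beta$ collect the other parameters. The data $y$ may have any conditional law given $(\theta,\beta,w_X)$. This allows non-Gaussian outcomes, spatially varying coefficients, and any pattern of misalignment.

Suppose the spectral density is measurable in $\theta$. Suppose also that (A1) and (A2) hold throughout the prior support, with one $\kappa$ and with the $\nu_i$ in a compact subset of $(0,\infty)$. The boxes $B_\lambda$, and hence the trees, can then be chosen independently of $\theta$. Let $\Pi(\cdot\mid y)$ be the posterior of $(\theta,\beta,w_X)$ under the base process. Let $\tilde\Pi(\cdot\mid y)$ be the posterior under the $d$-tree forest $\tilde P_X$.

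**Proposition 4.1.** *With $y$ drawn from its marginal law under the base model,*

$$\mathbb E\,KL\{\Pi(\cdot\mid y)\,\|\,\tilde\Pi(\cdot\mid y)\}\le\varepsilon.$$

*Proof.* The two joint laws of $(\theta,\beta,w_X,y)$ differ only in the law of $w_X$ given $\theta$. Their KL divergence is at most $\varepsilon$ by Proposition 2.3. Apply the chain rule, conditioning on $y$. ∎

This bound does not depend on the sample size or on the likelihood.

### 4.2 Computing cost

Consider Gaussian outcomes with independent errors, at most $q$ of them per location. Given the parameters and the other trees, one tree is a linear Gaussian Markov tree with observations at its leaves. One upward and one downward pass sample all its coefficients exactly, at cost $O(k^3)$ per node. This is Bayesian backfitting, as used for sums of regression trees by Chipman et al. (2010).

Only $O(n\Lambda)$ nodes contain locations. Given the values of the basis functions, a full sweep over the $d$ trees therefore costs $O(nq^3\Lambda^C)$ operations.

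## 5 Discussion

We have determined how accurately sums of trees can represent a Gaussian field of Matérn type. One tree in the plane needs nodes of size about $\sqrt n$, however it is built. Two trees need only polylogarithmic nodes. Three trees give a single process that is accurate at all locations at once.

The lower bounds concern probability laws. They do not say that a single tree must predict poorly. The accurate forests also differ from SpamTrees in that their latent variables are basis coefficients and not values of the field.

Several questions remain open. We have not optimized the logarithmic factors or tested the construction numerically. Section 4.2 bounds the cost of a sweep, and we have no bound on the number of sweeps. With a nugget, our lower bound is polynomial, but we do not claim that its exponent is sharp. Finally, one could add treed precision matrices in place of treed covariances. It would be useful to know whether the same thresholds hold there.

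## Appendix

### A Variance bounds and polynomial reproduction

Lemma A.1 concerns a single margin $w_i$, with $\nu=\nu_i$ and $s=s_i$.

**Lemma A.1.** *(a) Let $0<H\le1$. Let $a_u$ be probability vectors supported within sup-distance $H/8$ of points $c_u$ that are $H$-separated in the sup norm. Then $\operatorname{Var}\sum_u\alpha_ua_u(w_i)\ge cH^{2\nu}|\alpha|^2$.*

*(b) Let $0<h\le1$. Let $v_u$ be test vectors supported in cubes of side $2h$ with disjoint interiors. Suppose each annihilates polynomials of degree less than $p$ and has $\|v_u\|_1\le C_0$. Then $\operatorname{Var}\sum_u\alpha_uv_u(w_i)\le CC_0^2h^{2\nu}|\alpha|^2$.*

*Proof.* (a) Take a smooth $\psi$ supported in $(-1/2,1/2)^d$ and equal to 1 on $[-1/8,1/8]^d$. Put $g=\sum_u\alpha_u\psi\{(\cdot-c_u)/H\}$. Then $\sum_u\alpha_ua_u(g)=|\alpha|^2$. The supports are disjoint, so

$$\|g\|_{L^2}^2\le CH^d|\alpha|^2,\qquad \|g\|_{H^p}^2\le CH^{d-2p}|\alpha|^2.$$

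Interpolation gives $\|g\|_{H^s}^2\le CH^{-2\nu}|\alpha|^2$. Now use (1).

(b) Let $G_u$ be the cubes. We use the Bramble–Hilbert lemma for real Sobolev order (Dupont and Scott, 1980), together with Sobolev embedding and scaling. It says that $g\in H^s$ is within $Ch^\nu|g|_{H^s(G_u)}$ of a polynomial of degree less than $p$, uniformly on $G_u$. Thus $|v_u(g)|\le CC_0h^\nu|g|_{H^s(G_u)}$. The squared seminorms sum to at most $C\|g\|_{H^s}^2$. Apply Cauchy–Schwarz and (1). ∎

**Lemma A.2.** *There are $\rho_0$ and $C$ with the following property. Let $\rho\ge\rho_0$, let $E$ contain at least a quarter of a window $W$, and let $x$ belong to a patch containing $W$. Then some vector $b$ supported on $E$ has entries at most $C\rho^{-d}$ in absolute value and satisfies $b(f)=f(x)$ for every polynomial $f$ of degree less than $p$.*

*Proof.* Rescale the window to the unit cube, and let $\|f\|$ be the sup norm there. The polynomials with $\|f\|=1$ form a compact set, and their zero sets have measure zero. Hence there is $c>0$ such that $\{|f|<c\}$ has volume at most $1/8$ for all of them.

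Their gradients are uniformly bounded. So, for large $\rho$, a location with $|f|<c/2$ has its whole cube of side $1/\rho$ inside $\{|f|<c\}$. At most $\rho^d/8$ locations have this property. Consequently, for all $f$,

$$\rho^{-d}\sum_{y\in E}f(y)^2\ge\frac{c^2}{32}\|f\|^2.$$

Also $|f(x)|\le C\|f\|$. Evaluation at $x$ is therefore represented, in the inner product on the left, by a polynomial $f_x$ with $\|f_x\|\le C$. Take $b=\rho^{-d}f_x1_E$. ∎

### B Proof of Proposition 2.3

*An exact expansion.* Take a function $\vartheta$ of Gevrey order 2 that equals $0$ on $[0,1]$ and $\pi/2$ on $[2,\infty)$. Put

$$\phi_0(\omega)=\cos\vartheta(|\omega|),\qquad \phi_\ell(\omega)=\sin\vartheta(2^{1-\ell}|\omega|)\cos\vartheta(2^{-\ell}|\omega|)\quad(\ell\ge1).$$

These are Meyer's windows. They satisfy $\sum_\ell\phi_\ell^2=1$. On the support of $\phi_\ell$ we have $|\omega|\le2^{\ell+1}$ and $\langle\omega\rangle\asymp2^\ell$. Following the frame construction of Frazier and Jawerth (1990), define

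$$g_{\lambda,i}(x)=(2\pi2^\ell)^{-d/2}\int e^{\mathrm i(x-2^{-\ell}m)\cdot\omega}\phi_\ell(\omega)\langle\omega\rangle^{-s_i}(R^{1/2})_{ib}(\omega)\,d\omega.$$

These functions are real, because $R(-\omega)=\overline{R(\omega)}$. Apply Parseval's identity on $[-\pi2^\ell,\pi2^\ell]^d$ and sum over $b$ and $\ell$. This gives

$$\sum_\lambda g_\lambda(x)g_\lambda(y)^\top=\operatorname{Cov}\{w(x),w(y)\}.$$

*Decay.* By (A2) and Cauchy's estimates, $R$ stays within $1/(2\kappa)$ of $R(\omega)$ on a complex ball of radius $c\langle\omega\rangle$ about each real $\omega$. By (A1) and the holomorphic functional calculus, $R^{1/2}$ is bounded and holomorphic on that ball.

After the substitution $\omega=2^\ell\zeta$, we obtain $g_{\lambda,i}(x)=2^{-\ell\nu_i}G(2^\ell x-m)$. Here $G$ is the Fourier transform of a function supported in $|\zeta|\le2$ whose derivatives of order $\alpha$ are bounded by $C^{|\alpha|+1}(\alpha!)^2$, uniformly in $\ell,i,b$. Integrating by parts and optimizing the number of integrations gives

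$$|\partial^\alpha g_{\lambda,i}(x)|\le C2^{p\ell}\exp(-c|2^\ell x-m|^{1/2}),\qquad|\alpha|\le p.\tag{9}$$

*Truncation.* Take a smooth $0\le\chi\le1$, equal to 1 on $[-1/2,1/2]^d$ and supported in $[-1,1]^d$. Put

$$\tilde g_\lambda(x)=\chi\{(2^\ell x-m)/J_\ell\}\,g_\lambda(x).$$

This function is supported in $B_\lambda$. Since $|\tilde g_\lambda|\le|g_\lambda|$, the series for $\tilde w$ converges at each point and $\operatorname{tr}\tilde\Sigma\le\operatorname{tr}\Sigma$.

Let $\chi_0$ be a fixed smooth, compactly supported function equal to 1 on $\mathcal D$. Put $e_\lambda=\chi_0(\tilde g_\lambda-g_\lambda)$. It vanishes where $|2^\ell x-m|_\infty<J_\ell/2$. Summing the squares of (9) over $m$ and integrating over the support of $\chi_0$ gives

$$\sum_\lambda\|e_\lambda\|_{H^p}^2\le Cq^2\sum_{\ell\ge0}4^{p\ell}e^{-c\sqrt{J_\ell}}.\tag{10}$$

For large $A$, this is as small a constant multiple of $\varepsilon$ as we wish.

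*Divergence.* Fix a finite $X$. Let $V$ and $E$ be the matrices with columns $\Sigma^{-1/2}g_\lambda(X)$ and $\Sigma^{-1/2}e_\lambda(X)$. Then $VV^\top=I$. By (1),

$$|\Sigma^{-1/2}e_\lambda(X)|=\sup_a\frac{a(e_\lambda)}{\{\operatorname{Var}a(w)\}^{1/2}}\le C\|e_\lambda\|_{H^p},$$

where $a$ ranges over nonzero test vectors on $X$. By (10) we may therefore assume $\|E\|_F\le\sqrt\varepsilon/6$. The matrix

$$\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}-I=VE^\top+EV^\top+EE^\top$$

then has Frobenius norm at most $\sqrt\varepsilon/2$. So the eigenvalues $\zeta$ of $\Sigma^{-1}\tilde\Sigma$ are at least $1/2$, and

$$KL(P_X\|\tilde P_X)+KL(\tilde P_X\|P_X)=\frac12\sum_\zeta\frac{(\zeta-1)^2}{\zeta}\le\frac\varepsilon4.$$

Each divergence between the processes is the supremum of the corresponding divergences over finite $X$. ∎

### C Proof of Theorem 2.2(b)

Restrict to the Matérn margin, with smoothness $\nu$, and add zero processes so that there are exactly $d$ trees. Suppose the two laws are not singular. Constants in this proof may depend on the forest.

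Let $\mathcal H$ be the completion of the test vectors under the inner product $\langle a,b\rangle=\operatorname{Cov}\{a(w),b(w)\}$. By (1) it is a closed subspace of $H^{-s}(\mathbb R^d)$, with an equivalent norm. Write $\delta_x$ for evaluation at $x$. By the Feldman–Hájek theorem (Ibragimov and Rozanov, 1978, Chapter III), the covariance form of the forest is bounded on $\mathcal H$ and differs from $\langle\cdot,\cdot\rangle$ by a Hilbert–Schmidt form. The covariance form of each independent part of the forest is then bounded too.

In tree $j$, choose a level whose cells have diameter less than $1/4$. The coarser levels contribute a form of finite rank. The remaining terms are independent across these cells. Let $\Gamma_j$ be their covariance form, and put $\Gamma=\sum_j\Gamma_j$. Then $\langle\cdot,\cdot\rangle-\Gamma$ is compact. So, for weakly null sequences $a_r$ and $b_r$,

$$\langle a_r,b_r\rangle-\Gamma(a_r,b_r)\to0.\tag{11}$$

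*Step 1: separating surfaces.* Color a cell of tree $j$ red if it meets $\{x_j\le1/4\}$, and blue otherwise. Split $\Gamma_j=\Gamma_j^{\rm r}+\Gamma_j^{\rm b}$ accordingly. The map $x\mapsto\delta_x$ is continuous. Hence

$$O_j=\{x\in\mathcal D:\ x_j<1/4\ \text{ or }\ \Gamma_j^{\rm r}[\delta_x]>0\}$$

is relatively open, and it is contained in the red cells. Put

$$V_j=\mathcal D\setminus\overline{O_j},\qquad U_j=\mathcal D\setminus\overline{V_j},\qquad S_j=\mathcal D\setminus(U_j\cup V_j).$$

Then $\Gamma_j^{\rm r}[\delta_x]=0$ on $V_j$ and $\Gamma_j^{\rm b}[\delta_x]=0$ on $U_j$. Every point of $S_j$ lies in the closure of both $U_j$ and $V_j$.

Derivative evaluations of order less than $\nu$ belong to $\mathcal H$. They are limits of difference quotients and depend continuously on the point. At points of $S_j$, they therefore lie in the null space of $\Gamma_j$.

Let $F_j(x)$ be the distance from $x$ to $S_j$, taken negative on $U_j$. The map $F=(F_1,\dots,F_d)$ is continuous. Its $j$th component is negative on the face $x_j=0$ and positive on the face $x_j=1$. So $F$ has no zero on the boundary of $\mathcal D$, and its degree is 1.

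*Step 2: linear growth near each zero.* Define the Taylor remainder

$$T_{y,x}(g)=g(x)-\sum_{|\alpha|<\nu}\partial^\alpha g(y)\,(x-y)^\alpha/\alpha!.$$

Let $\Omega(r)=r^{2\nu}$ for noninteger $\nu$, and $\Omega(r)=r^{2\nu}\log(1/r)$ for integer $\nu$. Splitting the Fourier integral at frequency $1/|x-y|$ gives $\|T_{y,x}\|^2\asymp\Omega(|x-y|)$ for small $|x-y|$. For smooth $g$ we have $T_{y,x}(g)=O(|x-y|^{\lceil\nu\rceil})$. Therefore $T_{y,x}/\|T_{y,x}\|$ is weakly null as $x\to y$.

Suppose $F(x_0)=0$, and let $y_j$ be a point of $S_j$ nearest to $x$. By Step 1,

$$\Gamma_j[T_{x_0,x}]=\Gamma_j[\delta_x]=\Gamma_j[T_{y_j,x}]\le C\,\Omega(|F_j(x)|).$$

By (11), $\Omega(|x-x_0|)\le C\sum_j\Omega(|F_j(x)|)$ for $x$ near $x_0$. It follows that

$$|F(x)|_\infty\ge c|x-x_0|\quad\text{near }x_0.\tag{12}$$

*Step 3: two nearby balls separated by every tree.* By (12), the zeros of $F$ are isolated, and so finite in number. Their local degrees sum to 1. Fix a zero $x_0$ with nonzero local degree.

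By (12), for small $r$ the image of the ball of radius $r$ about $x_0$ contains every point of sup norm less than $cr$. Choose $x_r^\pm$ in this ball with $F(x_r^\pm)=\pm(cr/2)\mathbf 1$. The open ball of radius $cr/2$ about $x_r^+$ lies in every $V_j$. The one about $x_r^-$ lies in every $U_j$. These balls are disjoint. Along a subsequence, $(x_r^+-x_r^-)/r$ thus converges to some $z\ne0$.

*Step 4: the target correlates these balls.* Since $d\ge2$, there is a unit vector $e$ orthogonal to $z$. For a small fixed $\sigma>0$, put

$$a_r^\pm=r^{-\nu}\sum_{i=0}^p(-1)^i\binom pi\delta_{x_r^\pm+i\sigma re}.$$

These vectors are supported in the two balls, so $\Gamma(a_r^+,a_r^-)=0$. They are bounded in $\mathcal H$ by Lemma A.1(b). They are weakly null because $p>\nu$. By (11), $\langle a_r^+,a_r^-\rangle\to0$.

Near the origin, the Matérn covariance at lag $h$ equals a polynomial of degree at most $2\nu$, plus $c_\nu G(|h|^2)$, plus $o(|h|^{2\nu})$ (Stein, 1999, Section 2.7). Here $c_\nu\ne0$, with $G(u)=u^\nu$ for noninteger $\nu$ and $G(u)=u^\nu\log u$ for integer $\nu$.

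Differences of order $2p$ annihilate the polynomial. In the integer case they also annihilate the multiple of $|h|^{2\nu}$ produced by rescaling the logarithm. Hence $\langle a_r^+,a_r^-\rangle$ converges to $(-1)^pc_\nu$ times the central difference, of order $2p$ and step $\sigma$, of $u\mapsto G(|z|^2+u^2)$ at $u=0$. As $\sigma\to0$, this difference is asymptotic to

$$\sigma^{2p}\,\frac{(2p)!}{p!}\,G^{(p)}(|z|^2),$$

which is nonzero. For small $\sigma$ this contradicts $\langle a_r^+,a_r^-\rangle\to0$. ∎
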